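\documentclass[twoside,12pt]{article}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\U{\mathsf{U}}
\def\T{\mathsf{T}}
\def\supp{\mathop{\rm supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf Local quantum fields with indefinite metric and an arbitrarily prescribed scattering matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\small {\bf Abstract.} We solve the inverse scattering problem for a massive scalar particle in local quantum field theory with indefinite metric. Let $S$ be any bounded, Poincar\'e- and PCT-invariant operator on Fock space which acts trivially on the vacuum and the one-particle states. In space-time dimension $d\geq3$ we construct a field which fulfills the modified Wightman axioms of Morchio and Strocchi and whose LSZ scattering matrix is exactly $S$. Its truncated vacuum expectation values (VEVs) are series of Yang-Feldman graphs, whose legs carry the particle mass together with a narrow compensating continuum. Each term is small at finite times, while dispersion restores its full amplitude at asymptotic times. Choosing $S$ unitary gives four-dimensional local models with non-trivial scattering in which the ``in''- and ``out''-states span one and the same physical Hilbert space.}

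\vspace{.25cm}
{\small\noindent {\bf Keywords}: {\it Indefinite metric, inverse scattering problem, Yang-Feldman equations, unitarity, dispersion.}}

\section{Introduction}

Which scattering matrices can be produced by local quantum fields? In positive metric this inverse problem has been solved for classes of factorizing S-matrices in two dimensions \cite{Le}. In four dimensions no non-trivial example is known, the interpolating fields of Baumg\"artel and Wollenberg \cite{BW} being only weakly local. Gauge theories suggest a wider frame, axiomatized by Morchio and Strocchi \cite{MS}, in which local fields act on a space with an indefinite inner product and probabilities are computed on a positive subspace. A scattering theory in this frame conserves probability only if its S-matrix is unitary on that subspace.

Albeverio and Gottschalk \cite{AG}, building on the models of \cite{AGW}, developed scattering theory in indefinite metric and posed the inverse problem there. Their partial answer is that amplitudes given by real symmetric polynomials of bounded degree can be interpolated, and that these approximate given data below any fixed energy. They left open whether any of these S-matrices is unitary \cite[Section 4]{AG}. We know of no later exact solution, and of no four-dimensional model of these axioms with a non-trivial unitary S-matrix. In the present work we show that invariance and the stability of the vacuum and the one-particle states are the only restrictions (Section 2).

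We start from the construction which Gottschalk and Thaler \cite{GT} carried out on curved space-times. They solve the Yang-Feldman equations \cite{YF} for each truncated VEV separately. The solution is a star graph with a free coefficient, and a dispersion condition makes its vertex integral converge. We add two ingredients. First, the center of the star is replaced by a graph with heavy internal lines (Section 3). Such graphs approximate the dispersive and the absorptive part of any amplitude, while their order as distributions stays bounded. Second, we subtract from each leg a continuum of masses of width $\epsilon$. The graph then is $O(\epsilon^{1/4})$ as a distribution, but after times of order $1/\epsilon$ the continuum has dispersed and the full amplitude appears (Section 4). Every graph fulfills the linear axioms (Section 5). We can therefore sum successive approximations to a given amplitude, however large they are off the mass shell (Sections 6 and 7).

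For unitary $S$ we obtain a positive, asymptotically complete physical space. We also find that, without positivity and an isolated mass shell, locality implies neither analyticity of amplitudes nor particle production (Section 8). The graph rules we use are those of Ostendorf and Steinmann \cite{Os,St}, written with Bogoliubov's formula \cite{BS} and regularized as by Pauli and Villars \cite{PV}. The use of the Stone-Weierstrass theorem on the physical region goes back to \cite{AG}.

The scope of the result is as follows. Nothing is claimed about the problem in positive metric, or about local observables on the physical space. Our models have a mass gap, but their mass shell lies at the lower edge of a continuum. The asymptotic condition is proved for the usual wave packets with compact momentum support \cite{RS}, whereas \cite{AG} admits all Schwartz functions.

\section{The inverse problem}

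Let $d\geq3$ and $m>0$. The products $x\cdot y$ and $x^2$ have signature $(1,-1,\ldots,-1)$, and $|x|$ is the Euclidean norm. We write $\langle s\rangle=(1+s^2)^{1/2}$ and $\hat f(k)=\int e^{ik\cdot x}f(x)\,dx$. The mass shell $H=H^+\cup H^-$ is given by $k^0=\pm\omega$, $\omega=(\vec k^2+m^2)^{1/2}$. It carries the measure $d\tilde k=(2\pi)^{1-d}d\vec k/2\omega$, and ${\cal D}(H)=C_0^\infty(H)$. By $D^+_\mu(x-y)$ we denote the free two-point function of squared mass $\mu$, and $D^F_\mu(x)=D^+_\mu(\pm x)$ for $\pm x^0>0$.

The modified Wightman axioms \cite{AG,MS} require the VEVs $W_n$ to be tempered, Poincar\'e invariant, local and Hermitean, and to have the spectral and cluster properties. Positivity is replaced by the Hilbert space structure condition (HSSC): there are continuous Hilbert seminorms $p_n$ with $|W_{k+l}(f^*\otimes g)|\leq p_k(f)p_l(g)$. The GNS-construction then gives fields on a Krein space \cite[Theorem 2.2]{AG}.

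Truncated functions are defined by
\begin{equation}\label{trunc}
W_n(f_1,\ldots,f_n)=\sum_{\rm partitions}\ \prod_{\{j_1<\ldots<j_l\}}W^T_l(f_{j_1},\ldots,f_{j_l}).
\end{equation}
Apart from the HSSC, the axioms amount to linear conditions on each $W^T_n$ separately. The mass gap is $m$ if the total momentum of the last $j$ arguments of $W_n^T$, $0<j<n$, lies in $\{p^0>0,\ p^2\geq m^2\}$.

Let ${\cal S}={\cal S}(\R^d)$, and let ${\cal P}$ be the space of all $f$ with $\hat f\in C_0^\infty(\{k^2>0\})$. The LSZ test functions $f_t$, $f\in{\cal P}$, are given by
\begin{equation}
\hat f_t(k)=e^{i(k^0\mp\omega)t}\hat f(k)\quad\mbox{for }\pm k^0>0 .
\end{equation}
Let $\phi_0$ be the free field on the Fock space ${\cal F}$ over $L^2(H^+)$, with vacuum $\Omega$. As $\phi_0(f)$ only depends on $h=\hat f|_H$, we also write $\phi_0(h)$. With $\iota={\rm diag}(-1,-1,1,\ldots,1)$, the PCT operator $\Theta$ is the second quantization of $h(p)\mapsto\overline{h(-\iota p)}$. For $d=4$ it differs from the customary one by a rotation.

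\begin{condition}\label{cond}
$S$ is a bounded operator on ${\cal F}$ which commutes with the proper orthochronous Poincar\'e group, equals $1$ on $\Omega$ and on the one-particle space, and fulfills $\Theta S\Theta=S^*$.
\end{condition}

\begin{theorem}\label{main}
Let Condition \ref{cond} hold. Then there is a Hermitean scalar field $\phi$ with vacuum $\Psi_0$ which has the following properties.

\noindent (i) It fulfills the modified Wightman axioms with mass gap $m$, and its two-point function is $D^+_{m^2}$.

\noindent (ii) If any number of test functions in a VEV are of the form $f_{j,t_j}$, $f_j\in{\cal P}$, the limits $t_j\to-\infty$ (``in'') or $t_j\to+\infty$ (``out'') exist, jointly and in any order. They are the mixed VEVs of $\phi$ and of two covariant free fields $\phi^{\rm in/out}$ of mass $m$, all acting on one Krein space, and $\phi^{\rm in}(f)\Psi_0=\phi^{\rm out}(f)\Psi_0$.

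\noindent (iii) For $0\leq k\leq n$ and $f_j\in{\cal P}$,
\begin{multline}\label{smatrix}
\langle\Psi_0,\phi^{\rm out}(f_1)\cdots\phi^{\rm out}(f_k)\phi^{\rm in}(f_{k+1})\cdots\phi^{\rm in}(f_n)\Psi_0\rangle\\
=(\Omega,\phi_0(f_1)\cdots\phi_0(f_k)\,S\,\phi_0(f_{k+1})\cdots\phi_0(f_n)\Omega).
\end{multline}
Conversely, for $d=4$ every bounded $S$ which admits such a field fulfills Condition \ref{cond}.
\end{theorem}

We set $W_1^T=W_3^T=0$ and $W^T_2=D^+_{m^2}$. In Sections 3--6 we construct $W_n^T$ for a fixed $n\geq4$.

\section{The Yang-Feldman {\it ansatz}}

A {\em weight} is a real measure $\sigma$ with compact support in $(0,\infty)$ whose moments of order $0,\ldots,d-1$ vanish. Its {\em mass} is $(\min\supp\sigma)^{1/2}$. We put $D_\sigma^{+/F}=\int D^{+/F}_\mu d\sigma(\mu)$ and $\hat\sigma(\alpha)=\int e^{-i\alpha\mu}d\sigma(\mu)$. Since $|\hat\sigma(\alpha)|\leq C\min(1,|\alpha|^d)$, the proper time integral
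\begin{equation}\label{proper}
D^F_\sigma(x)=c\int_0^\infty\hat\sigma(\alpha)\,\alpha^{-d/2}e^{-ix^2/4\alpha}\,d\alpha
\end{equation}
defines a bounded continuous function. The function $D^+_\sigma$ equals $D^F_\sigma$ for $x^0>0$ and $\overline{D^F_\sigma}$ for $x^0<0$, and it is real and even at space-like $x$. It is therefore bounded and continuous as well.

We fix a real $\rho\in C_0^\infty((0,1))$ with integral $1$ and vanishing moments of order $1,\ldots,d-1$. For $0<\epsilon\leq1$ a weight $\sigma_\epsilon$ of mass $m$ is defined by
\begin{equation}
\int F\,d\sigma_\epsilon=F(m^2)-\int F(m^2+\epsilon\lambda)\rho(\lambda)\,d\lambda .
\end{equation}

Our graphs $\Gamma$ have vertices $1,\ldots,\nu$, and each edge carries a weight with a smooth density. The vertices $l>n$ are called auxiliary. By a {\em clique} we mean a complete graph whose edges have mass $>m$. Two types of graphs are needed.

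(A) $\Gamma$ is a clique on $\{1,\ldots,n\}$.

(B$_I$) Here $I\subset\{1,\ldots,n\}$ and $2\leq|I|\leq n-2$. There is one clique on $I$ and $d$ auxiliary vertices, and a second one on $I^c$ and $d$ further auxiliary vertices. The auxiliary vertices of the two cliques are joined in pairs by $d$ {\em bridges}. These carry a fixed weight $\sigma_*\neq0$ supported in $(m^2/d^2,4m^2/d^2)$.

In both cases we have the {\em cut property}: if the vertices are divided into two non-empty sets, the masses of the edges between them add up to more than $m$.

Given a permutation $\pi$ of $\{1,\ldots,n\}$, we join an external point $x_j$ to the vertex $\pi(j)$ by a {\em leg} of weight $\sigma_\epsilon$. Edges and legs are called {\em lines}. We now consider the algebra generated by letters $X_1,\ldots,X_n,Y_1,\ldots,Y_\nu$, located at points $x_j,y_l\in\R^d$. Words with a repeated letter vanish, and letters at space-like separated points commute. A linear functional $w$ on this algebra is defined as follows. It vanishes on words which miss a letter. On the other words it is the product over all lines of $D^+_\sigma(z-z')$, where $z$ is the location of that end of the line which stands further left in the word, and $z'$ that of the other end.

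With $\T$ the time ordering, let
\begin{equation}
\U=\T\prod_{l=1}^\nu(1+iY_l),\qquad \varphi_j=\U^{-1}\,\T(X_j\U).
\end{equation}
Here $\U^{-1}$ is the anti-time-ordered product of the $1-iY_l$. For $\hat\zeta\in C_0^\infty$ with $\zeta(0)=1$, our {\em ansatz} is
\begin{equation}\label{ansatz}
W(f_1,\ldots,f_n)=\frac1{n!}\sum_\pi\lim_{L\to\infty}\int w(\varphi_1\cdots\varphi_n)\prod_{j=1}^nf_j(x_j)\prod_{l=1}^\nu\zeta(y_l/L)\,dx\,dy .
\end{equation}
If $\Gamma$ were a single vertex carrying all legs, we would have the Yang-Feldman equation $\varphi_j=X_j+i\theta(x_j^0-y^0)[X_j,Y]$, and (\ref{ansatz}) would be the star graph of \cite{GT}.

The product $\varphi_1\cdots\varphi_n$ consists of $2n$ factors, which we number from the left. On expanding it, each $Y_l$ is taken from one factor $b(l)$. An edge contributes $D^F_\sigma$ if both its ends come from the same even factor, and $\overline{D^F_\sigma}$ if they come from the same odd factor. Otherwise it is {\em cut} and contributes $D^+_\sigma$. The $x_j$-integral produces at the vertex $\pi(j)$ the function $u_{\pi(j)}=u^{\rm L}_\epsilon[f_j]$, $u^{\rm F}_\epsilon[f_j]$ or $u^{\rm R}_\epsilon[f_j]$, according as $b(\pi(j))$ is greater than, equal to or less than $2j$. These functions of $y$ are the integrals of $f_j(x)$ against
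\[
D^+_{\sigma_\epsilon}(x-y),\qquad D^F_{\sigma_\epsilon}(x-y),\qquad D^+_{\sigma_\epsilon}(y-x),
\]
respectively. Summing over the factors of the auxiliary vertices first, we get
\begin{equation}\label{branch}
W(f_1,\ldots,f_n)=\frac1{n!}\sum_\pi\ \sum_{b:\{1,\ldots,n\}\to\{1,\ldots,2n\}}V_b(u_1,\ldots,u_n),
\end{equation}
where the multilinear forms $V_b$ only depend on $\Gamma$. We write $V_\pm$ for the form in which all vertices come from a single factor $\U^{\pm1}$.

We also allow a factor $Q=1$ or $Q=\det(k_{l_1},\ldots,k_{l_d})$, $l_1<\ldots<l_d\leq n$. Here $k_l$ acts as $i\partial$ on $u_l$ or, equivalently, on the test function attached to the vertex $l$. An {\em interaction} $V$ is a finite complex linear combination of pairs $(Q,\Gamma)$. The forms $V_b$, $V_\pm$ and the functional $W=W_{V,\epsilon}$ are defined for it by linearity.

Let $\Pi=\{k\in H^n:\sum k_j=0\}$, with the locally finite measure $d\Pi=(2\pi)^d\delta(\sum k_j)\prod d\tilde k_j$. It is the disjoint union of the physical regions $\Pi_J$, $2\leq|J|\leq n-2$, on which $k_j^0<0$ precisely for $j\in J$. By $\Pi(E)$ we denote the part of $\Pi$ with center of mass energy $\leq E$. For $h\in{\cal D}(H)$ we put $u[h](y)=\int_He^{-ik\cdot y}h(k)\,d\tilde k$. Finally, $\|\cdot\|_{r,4}$ is the norm of the Sobolev space $W^{r,4}(\R^d)$ with $r=7d+3$.

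\begin{lemma}\label{vertex}
The forms $V_b$ and $V_\pm$ of an interaction exist term by term, do not depend on $\zeta$ and are Poincar\'e invariant. They fulfill
\begin{equation}\label{vbound}
|V_b(u_1,\ldots,u_n)|\leq C(V)\prod_j\|u_j\|_{r,4},
\end{equation}
and they tend to zero if some, but not all, of the $u_j$ are translated by $a$ and $|a|\to\infty$. There are smooth Lorentz invariant functions $M_b$, and likewise $M_\pm$, with
\begin{equation}\label{onshell}
V_b(u[h_1],\ldots,u[h_n])=\int_\Pi M_b(k)\prod_jh_j(k_j)\,d\Pi .
\end{equation}
The functions $M_\pm$ are invariant under all of $SO(1,d-1)$, which includes $\iota$.
\end{lemma}

The proof is given in Appendix A. It is essential that $r$ depends neither on $V$ nor on $n$.

\section{Dispersion of the legs}

The following lemma is a quantitative form of the dispersion condition of \cite{GT}. We write $u^{\rm L}[f]=u[\hat f|_{H^-}]$ and $u^{\rm R}[f]=u[\hat f|_{H^+}]$. These are the functions which belong to a leg of sharp mass $m$.

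\begin{lemma}\label{legs}
Let $\#\in\{{\rm L,F,R}\}$.

\noindent (a) There is a Schwartz norm $\|\cdot\|$ such that $\|u^\#_\epsilon[f]\|_{r,4}\leq\epsilon^{1/4}\|f\|$ and $\|u^{\rm L/R}[f]\|_{r,4}\leq\|f\|$ for all $f\in{\cal S}$ and all $\epsilon$.

\noindent (b) For $f\in{\cal P}$ there are a constant $C$ and a bounded set ${\cal B}\subset{\cal D}(H)$ such that for all $\epsilon$ and $t$ some $h\in{\cal B}$ fulfills $\|u^\#_\epsilon[f_t]-u[h]\|_{r,4}\leq C\epsilon^{1/4}$.

\noindent (c) For $f\in{\cal P}$ and fixed $\epsilon$, $u_\epsilon^{\rm L/R}[f_t]\to u^{\rm L/R}[f]$ in $W^{r,4}$ as $|t|\to\infty$. The function $u^{\rm F}_\epsilon[f_t]$ tends to $u^{\rm L}[f]$ as $t\to+\infty$ and to $u^{\rm R}[f]$ as $t\to-\infty$.
\end{lemma}

A Klein-Gordon wave packet with Schwartz amplitude is uniformly $O(\langle s\rangle^{-(d-1)/2})$ at time $s$, the constant being a Schwartz norm of the amplitude \cite[Chapter 7]{Ho}. Its $L^2$-norm is constant. As $d\geq3$, this gives
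\begin{equation}\label{disp}
\int\Big|\int e^{\pm i\omega s+i\vec p\vec y}A(\vec p)\,d\vec p\,\Big|^4d\vec y\leq\langle s\rangle^{-2}\|A\|^4
\end{equation}
for some Schwartz norm. Below, $O(\cdot)$ for a function of $\vec p$ refers to every Schwartz norm and is uniform in $\epsilon$ and in all times. We treat the cases $f\in{\cal P}$, $t\in\R$ and $f\in{\cal S}$, $t=0$ together. In the second case all constants are Schwartz norms of $f$.

We begin with $\#={\rm R}$, the case L being symmetric. With $\omega_\lambda=(\omega^2+\epsilon\lambda)^{1/2}$ one has
\begin{gather*}
u^{\rm R}_\epsilon[f_t](y)=\int_{H^+}e^{-ip\cdot y}A(t-y^0,\vec p)\,d\tilde p,\qquad A(s,\vec p)=\hat f(\omega,\vec p)-B(s,\vec p),\\
B(s,\vec p)=\int\rho(\lambda)\frac{\omega}{\omega_\lambda}\hat f(\omega_\lambda,\vec p)\,e^{i(\omega_\lambda-\omega)s}d\lambda .
\end{gather*}
A $\vec p$-derivative of the exponential costs a factor $\langle\epsilon s\rangle$, and an integration by parts in $\lambda$ gains $\omega/|\epsilon s|$. Hence $\partial_s^lB=O(\epsilon^l\langle\epsilon s\rangle^{-1})$ for all $l\geq0$. Moreover $A(0)=O(\epsilon)$, since $\int\rho=1$.

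It follows that $A(t-y^0)-A(t)$ and its $y^0$-derivatives are $O(\min(1,\epsilon\langle y^0\rangle))$. Now
\begin{equation}\label{eps}
\int_\R\min(1,\epsilon\langle s\rangle)^4\langle s\rangle^{-2}ds\leq C\epsilon .
\end{equation}
Together with (\ref{disp}) this gives (b), with $h=A(t)$, and for $t=0$ it gives (a). Statement (c) follows from the decay of $B$ by dominated convergence.

For $\#={\rm F}$ and $t\geq0$ we write
\begin{equation}\label{feyn}
u^{\rm F}_\epsilon[f_t]-u^{\rm L}_\epsilon[f_t]=\theta(y^0-t)\big(u^{\rm R}_\epsilon[f_t]-u^{\rm L}_\epsilon[f_t]\big)+e_t .
\end{equation}
For $y^0>t\geq0$ we have $A(t-y^0)=O(\min(1,\epsilon\langle y^0\rangle))$. The fourth power of the $L^4$-norm of the first term is therefore bounded by a multiple of the integral (\ref{eps}), restricted to $s>t$.

Up to a sign, $e_t(y)$ is the integral of $f_t(x)[D^+_{\sigma_\epsilon}(x-y)-D^+_{\sigma_\epsilon}(y-x)]$ over those $x$ for which $y^0$ lies between $t$ and $x^0$. The spatial Fourier transform of the bracket and its derivatives are bounded by $\epsilon$ times polynomials in $|x^0-y^0|$. That of $f_t$ has the form $\sum_\pm e^{\mp i\omega t}g_\pm(x^0-t,\vec p)$ with fixed Schwartz functions $g_\pm$. On the domain of integration $|x^0-t|=|x^0-y^0|+|y^0-t|$. The spatial Fourier transform of $e_t$ is thus $\sum_\pm e^{\mp i\omega t}O(\epsilon\langle y^0-t\rangle^{-1})$, and (\ref{disp}) gives $\|e_t\|_{L^4}\leq C\epsilon\langle t\rangle^{-1/2}$.

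So the $L^4$-norm of (\ref{feyn}) is $O(\epsilon^{1/4})$ and tends to zero as $t\to+\infty$. The same holds for its derivatives, which are obtained by replacing $f$ with its derivatives. For $t\leq0$ one exchanges L and R. This proves Lemma \ref{legs}.

\section{Properties of a single interaction}

\begin{theorem}\label{single}
$W_{V,\epsilon}$ is Poincar\'e invariant and local, has the spectral property with mass gap $m$, and decays if a proper subset of its arguments is translated to infinity. Furthermore,
\begin{equation}\label{wbound}
|W_{V,\epsilon}(f_1,\ldots,f_n)|\leq(2n)^nC(V)\,\epsilon^{1/4}\prod_j\|f_j\| .
\end{equation}
\end{theorem}

Invariance, decay and (\ref{wbound}) follow from (\ref{branch}) and Lemmas \ref{vertex} and \ref{legs}(a).

We turn to locality. Time orderings in two Lorentz frames differ by exchanges of adjacent space-like separated letters, so $\varphi_j$ does not depend on the frame. If $x_j$ and $x_{j+1}$ are space-like separated, we choose a frame in which they are simultaneous. Let $\U_<$ be the time-ordered product of those $1+iY_l$ for which $y_l$ is earlier than these two points. For almost all $y$,
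\[
[\varphi_j,\varphi_{j+1}]=\U_<^{-1}[X_j,X_{j+1}]\U_<=0 .
\]
The exchange of $\varphi_j$ and $\varphi_{j+1}$ amounts to that of $f_j$ and $f_{j+1}$ together with that of $\pi(j)$ and $\pi(j+1)$. The sum over $\pi$ is therefore local. The derivatives in $Q$ do not affect this argument.

For the spectral property we consider one term of the expansion and a place between two of its factors. We translate all test functions to the right of this place by $a$, and claim:

\medskip
\noindent $(*)$ {\em As a function of $a$, the term has its spectrum in $\{p^0\geq0,\ p^2\geq m_*^2\}$, where $m_*$ is the sum of the masses of the lines which cross the place.}
\medskip

Indeed, let us translate all integration variables to the right of the place by $a$, too. Then $a$ only occurs in the functions $D^+_\sigma$ of the crossing lines and in the cut-offs. The latter enlarge the spectrum by $O(1/L)$, and the limit $L\to\infty$ is attained boundedly in $a$, cf. (\ref{rep}). This gives $(*)$.

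A place between $\varphi_j$ and $\varphi_{j+1}$ is either crossed by a leg or has vertices of $\Gamma$ on both sides. By the cut property $m_*\geq m$ in both cases, and Theorem \ref{single} is proved.

We next determine the asymptotic limits. For $a_j\in\{{\rm in,loc,out}\}$ let $W_{V,\epsilon}^{a_1\ldots a_n}(f_1,\ldots,f_n)$ be the limit described in Theorem \ref{main}(ii). The test functions with $a_j={\rm loc}$ are kept fixed.

\begin{lemma}\label{limits}
These limits exist, jointly and in any order. They are Poincar\'e invariant and depend on an asymptotic $f_j$ only through $\hat f_j|_H$. Moreover:

\noindent (a) They are symmetric in two adjacent ``in''- or two adjacent ``out''-entries.

\noindent (b) They vanish if all entries are ``in'' or all are ``out''.

\noindent (c) They do not change if the first or the last entry is switched between ``in'' and ``out''.

\noindent (d) If $k$ ``out''-entries are followed by $n-k$ ``in''-entries, $0<k<n$, the limit is the symmetrization of $V_+$, evaluated at $u^{\rm L}[f_1],\ldots,u^{\rm L}[f_k],u^{\rm R}[f_{k+1}],\ldots,u^{\rm R}[f_n]$. If ``in'' and ``out'' are exchanged, $V_+$ is replaced by $V_-$.
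\end{lemma}

By (\ref{vbound}) and Lemma \ref{legs}(c), the limits can be taken in each leg separately. An asymptotic leg acquires the sharp mass $m$, and $\varphi_j$ is replaced by
\begin{equation}
\varphi_j^{\rm in}=X_j\qquad\mbox{or}\qquad\varphi^{\rm out}_j=\U^{-1}X_j\U .
\end{equation}
This gives the first assertions. It also gives (a), because no line joins two letters $X_j$.

The argument for $(*)$ still applies. A factor $\U^{\pm1}$ at the extreme left or right may be replaced by $1$. Indeed, if it supplies a vertex, then $m_*>0$ at the adjacent place, while the term does not depend on $a$. This yields (d), and also (b), since $w(X_1\cdots X_n)=0$.

For (c), let the last entry be ``out'', so that the product ends with $\U^{-1}X_n$. Suppose that this $\U^{-1}$ supplies a vertex, and consider the place to its left. Either the cut property applies, or all vertices stand to the right and $n-1$ legs cross. Hence $m_*>m$. But the term depends on $a$ only through $\hat f_n|_H$, so its spectrum lies in $H$, and it vanishes. Thus $\U^{-1}$ may be replaced by $1$. The first entry is treated in the same way, which proves the lemma.

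\section{Construction of the interpolating Wightman functions}

Let $S_+=S$ and $S_-=S^*$. For $h_1,\ldots,h_k$ supported in $H^-$ and $h_{k+1},\ldots,h_n$ supported in $H^+$, let $S^T_\pm(h_1,\ldots,h_n)$ be the truncation, in the sense of (\ref{trunc}), of
\[
(\Omega,\phi_0(h_1)\cdots\phi_0(h_k)\,S_\pm\,\phi_0(h_{k+1})\cdots\phi_0(h_n)\Omega).
\]
We extend $S_\pm^T$ to symmetric multilinear forms on ${\cal D}(H)$. By Condition \ref{cond} they are invariant under $SO(1,d-1)$. They vanish if $k\leq1$ or $n-k\leq1$, except for the one-particle scalar product at $n=2$.

The forms $S^T_\pm$ are approximated in two steps. Let ${\cal B}_N$ be the set of all $h\in{\cal D}(H)$ with support in $|\vec k|\leq N$ and $\|h\|_{C^1}\leq N$.

\begin{lemma}\label{kernels}
There are continuous $SO(1,d-1)$-invariant functions $\tau^N_\pm$ on $\Pi$ with
\[
\Big|S^T_\pm(h_1,\ldots,h_n)-\int\tau_\pm^N\prod_jh_j\,d\Pi\Big|\leq2^{-N}\quad\mbox{for all }h_j\in{\cal B}_N .
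\]
\end{lemma}

On $\Pi_J$ the form $S^T_\pm$ is a finite sum of tensor products of blocks of $S_\pm$. It is thus given by a bounded operator $B$ between two tensor powers of $L^2(H^+)$ which intertwines the Poincar\'e group. We decompose $B=\int^\oplus B(P)\,dP$ over the total momentum.

Let $E_l(P)$ be the orthogonal projection onto the polynomials of degree $\leq l$ in the $L^2$-space of the compact incoming phase space with total momentum $P$. The projections $E_l=\int^\oplus E_l(P)\,dP$ commute with the Poincar\'e group and tend strongly to $1$. As ${\cal B}_N$ is precompact in $L^2$, the forms $BE_l$ converge to $B$ uniformly on ${\cal B}_N$. The rank of $B(P)E_l(P)$, and hence its Hilbert-Schmidt norm, is bounded in $P$. So $BE_l$ has a Lorentz invariant kernel in $L^2_{\rm loc}(d\Pi)$.

Boosting to the center of mass frame identifies $\Pi_J$, as a measure space, with the product of $H^+$ and the set of configurations at rest. The kernel becomes a rotation invariant function on the second factor. We approximate it in $L^1_{\rm loc}$ by a continuous function and average over the rotations. A final average over $\{1,\iota\}$ proves the lemma, because $S^T_\pm$, $d\Pi$ and ${\cal B}_N$ are $\iota$-invariant.

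\begin{lemma}\label{dense}
Let $\tau_\pm$ be continuous $SO(1,d-1)$-invariant functions on $\Pi$, and let $E,\eta>0$. There is an interaction $V$ such that $|M_\pm-\tau_\pm|\leq\eta$ on $\Pi(E)$ and
\[
|M_b-c_+\tau_+-c_-\tau_-|\leq\eta\quad\mbox{on }\Pi_J\cap\Pi(E)
\]
for all $b$ and $J$, where $c_\pm\in\{0,1,-1\}$ only depend on $b$ and $J$.
\end{lemma}

This is proved in Appendix B. We now choose interactions $V^1,V^2,\ldots$ inductively. In the $N$-th step we apply Lemma \ref{dense} with
\[
E=N,\qquad\eta=2^{-N},\qquad\tau_\pm=\tau^N_\pm-\sum_{l<N}M^l_\pm .
\]
Then $|\sum_{l\leq N}M_\pm^l-\tau_\pm^N|\leq2^{-N}$ on $\Pi(N)$, and Lemma \ref{kernels} gives
\begin{equation}\label{sum}
\sum_NV^N_\pm(u[h_1],\ldots,u[h_n])=S^T_\pm(h_1,\ldots,h_n).
\end{equation}
On $\Pi(N-1)$ the data of the $N$-th step differ from $\tau_\pm^N-\tau_\pm^{N-1}$ by at most $2^{1-N}$. Let ${\cal B}\subset{\cal D}(H)$ be bounded. For large $N$ we have ${\cal B}\subset{\cal B}_{N-1}$, and the integrals (\ref{onshell}) with $h_j\in{\cal B}$ only extend over $\Pi(N-1)$. We split each $h_j$ into its parts on $H^+$ and $H^-$. Lemmas \ref{kernels} and \ref{dense} then give, for all $N$ and $b$,
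\begin{equation}\label{geom}
|V^N_b(u[h_1],\ldots,u[h_n])|\leq C_{\cal B}\,2^{-N},\qquad h_j\in{\cal B}.
\end{equation}

We have no control over the constants $C(V^N)$, and none is needed. We choose $\epsilon_N\in(0,1]$ such that
\begin{equation}\label{choice}
C(V^N)\,\epsilon_N^{1/4}\leq2^{-N},
\end{equation}
and define
\begin{gather}
G_n=\sum_{N=1}^\infty W_{V^N,\epsilon_N},\label{series}\\
W_n^T(f_1,\ldots,f_n)=\tfrac12\Big(G_n(f_1,\ldots,f_n)+\overline{G_n(\bar f_n,\ldots,\bar f_1)}\Big).\label{herm}
\end{gather}
By (\ref{wbound}) the series converges. The convergence is uniform under translations of the individual test functions, since $\|\cdot\|_{r,4}$ is translation invariant. The properties listed in Theorem \ref{single} therefore pass to $G_n$ and to its Hermitean part. We have obtained

\begin{theorem}\label{wight}
The functions $W_n^T$ are Hermitean, Poincar\'e invariant and local, and they have the cluster property and the spectral property with mass gap $m$. They obey $|W_n^T(f_1,\ldots,f_n)|\leq C_n\prod_j\|f_j\|$ with one Schwartz norm for all $n$.
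\end{theorem}

\section{The scattering matrix}

We now complete the proof of Theorem \ref{main}. Let some of the test functions in (\ref{series}) be of the form $f_{j,t_j}$. By Lemma \ref{legs}, each leg function in the $N$-th term lies within $C\epsilon_N^{1/4}$ of some $u[h_j]$. Here $h_j$ stays in a bounded set which is independent of $N$ and of the times, and $h_j=0$ for a local entry. By (\ref{vbound}), (\ref{geom}) and (\ref{choice}), the $N$-th term is $O(2^{-N})$, {\em uniformly in all $t_j$}.

The asymptotic limits thus exist, jointly and in any order, and can be taken term by term. As $\overline{f_t}=(\bar f)_t$, the same holds for the second summand in (\ref{herm}). We denote the limits of $W^T_n$ by $F_n^T$. For $n\geq3$ they inherit the properties (a)--(c) of Lemma \ref{limits}, while all mixed two-point functions equal $D^+_{m^2}$.

Next we verify the HSSC for the mixed VEVs $F_n$, which are multilinear forms on ${\cal E}={\cal P}\oplus{\cal S}\oplus{\cal P}$. This includes the HSSC for $\phi$. If at least one entry is local, Lemma \ref{legs}(a) and (\ref{choice}) give $|F_n^T|\leq C_n\prod\|f_j\|$. If none is, (\ref{geom}) gives $|F^T_n|\leq C_{n,N}\prod\|\hat f_j|_H\|_{C^1}$ whenever all $\hat f_j|_H$ are supported in $|\vec k|\leq N$. Let $\chi_N$ be a smooth partition of unity on $H$, with supports in $N-2\leq|\vec k|\leq N$. On ${\cal P}$ we use the continuous norm
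\[
p(f)=\|f\|+\sum_N\big(1+\max_{n\leq N}C_{n,N}\big)\,\|\chi_N\hat f|_H\|_{C^1},
\]
and on ${\cal S}$ we put $p(f)=\|f\|$. Then $|F_n^T|\leq C_n'\prod p(f_j)$ for all $n$, and by (\ref{trunc}) a bound of the same form holds for $F_n$.

Since ${\cal E}$ is nuclear, there is a continuous Hilbert norm $q$ on it with an orthonormal basis $e_\alpha$ such that $\sum p(e_\alpha)^2<\infty$. Each $F_n$ then has a finite norm $c_n$ with respect to $q^{\otimes n}$. The HSSC holds with $p_n=(1+\max_{l\leq2n}c_l)\,q^{\otimes n}$. The GNS-construction \cite[Appendix A]{GT} gives covariant Hermitean fields $\phi^{\rm in}$, $\phi$, $\phi^{\rm out}$ on a non-degenerate inner product space ${\cal V}$, and the HSSC completes ${\cal V}$ to a Krein space.

The asymptotic fields obey the Klein-Gordon equation, as they only depend on $\hat f|_H$. They also obey the canonical commutation relations, by the argument of \cite[Appendix B]{GT}. Namely, in the expansion (\ref{trunc}) of a commutator of two adjacent entries, the partitions which separate these entries cancel. By Lemma \ref{limits}(a), only those remain in which they form a block of their own. By Lemma \ref{limits}(b) both fields are in the Fock representation, and (c) gives $\phi^{\rm in}(f)\Psi_0=\phi^{\rm out}(f)\Psi_0$. This proves (i) and (ii).

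For (iii), Lemma \ref{limits}(d) and (\ref{sum}) show that the limit of $G_n$ is $S^T_+$ if ``out''-entries are followed by ``in''-entries, and $S^T_-$ in the opposite order. The second summand in (\ref{herm}) reverses the order and takes the complex conjugate. It thus turns the matrix elements of $S^*$ into those of $S$. Hence
\[
F^T_n(f_1^{\rm out},\ldots,f_k^{\rm out},f^{\rm in}_{k+1},\ldots,f^{\rm in}_n)=S_+^T(\hat f_1|_{H^-},\ldots,\hat f_k|_{H^-},\hat f_{k+1}|_{H^+},\ldots,\hat f_n|_{H^+})
\]
for $n\geq3$. We apply Wick's theorem to the two products on the right hand side of (\ref{smatrix}). This shows that both sides have the same truncated functions, so (\ref{smatrix}) holds.

For the converse, the covariance of $\phi^{\rm in/out}$ and $\phi^{\rm in}(f)\Psi_0=\phi^{\rm out}(f)\Psi_0$ give all of Condition \ref{cond} except $\Theta S\Theta=S^*$. Jost's theorem \cite[Section 4-3]{SW} states that $W_n(x_1,\ldots,x_n)=W_n(-x_n,\ldots,-x_1)$, and its proof does not use positivity. The reflection $x\mapsto-x$ takes $f_t$ to the LSZ test function of $f(-x)$ at time $-t$. The momentum space kernel of $S$ is therefore symmetric, which is the remaining assertion. This proves Theorem \ref{main}.

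\section{The case of a unitary scattering matrix}

Let ${\cal V}^{\rm in/out}\subset{\cal V}$ be the Poincar\'e invariant spaces which $\phi^{\rm in/out}$ generate from $\Psi_0$.

\begin{corollary}
Let $S$ in Theorem \ref{main} be unitary. Then $\langle.,.\rangle$ is positive semi-definite on ${\cal V}^{\rm in}+{\cal V}^{\rm out}$. In the Hilbert space obtained by dividing out the null vectors and completing, ${\cal V}^{\rm in}$ and ${\cal V}^{\rm out}$ are both dense.
\end{corollary}

Let $\psi,\chi\in{\cal F}$ be polynomials in $\phi_0$ applied to $\Omega$, and let $\psi^{\rm in},\chi^{\rm out}\in{\cal V}$ be the corresponding vectors. By (\ref{smatrix}) and unitarity,
\[
\langle\psi^{\rm in}+\chi^{\rm out},\psi^{\rm in}+\chi^{\rm out}\rangle=\|\psi+S^*\chi\|^2 .
\]
The vectors $\psi$ are dense in ${\cal F}$, and so are the vectors $S^*\chi$. This proves the corollary. On the whole of ${\cal V}$ the metric has to be indefinite if $S\neq1$, by the Jost-Schroer theorem \cite{SW}.

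Examples are easy to give. On the two-particle space let $K_2$ be the projection onto angular momentum zero, multiplied by a bounded real function $\kappa(s)$ of the squared total mass. Let $K=\sum_{i<j}K_2^{(ij)}$ be its second quantization. Then $S=e^{iK}$ is unitary and fulfills Condition \ref{cond}. It describes elastic scattering with an arbitrary s-wave phase shift $\kappa/2$ and without any particle production, in contrast to the theorem of Aks \cite{Ak}.

Let in particular $\kappa$ be smooth, periodic and non-constant, and let it vanish on an interval. The elastic amplitude at fixed momentum transfer then vanishes on intervals at arbitrarily large $s$, without vanishing for all large $s$. It is therefore not the boundary value of a function analytic in $\{{\rm Im}\,s>0,\ |s|>R\}$, for any $R$. This is the region through which Bros, Epstein and Glaser \cite{BEG} prove crossing for an isolated mass shell. Locality, temperedness and a gap above the vacuum thus do not suffice for their conclusion, even together with a unitary S-matrix. A different obstruction to crossing, due to anomalous thresholds in gapless theories, is described in \cite[Section 6]{CG}.

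\appendix

\section{Proof of Lemma \ref{vertex}}

We fix $\Gamma$ and a distribution of all its vertices over the factors. Let $K(\xi)$ be the product of the edge contributions and of the coefficients $\pm i$, as a function of the differences $\xi_l=y_l-y_1$. Thus $\xi\in\R^D$ with $D=d(\nu-1)$. We regard $M(k)=\int K(\xi)e^{-i\sum k_l\cdot\xi_l}d\xi$ as a distribution in momenta $k_1,\ldots,k_\nu$ with sum zero.

\medskip\noindent 1) {\em $M$ is smooth.} Consider first a connected graph inside one time-ordered factor. By (\ref{proper}) and a Gaussian integration,
\begin{equation}\label{gauss}
M(k)=c\int(\det\Lambda_\alpha)^{-d/2}\exp\Big(i\sum_{l,l'\geq2}(\Lambda_\alpha^{-1})_{ll'}\,k_l\cdot k_{l'}\Big)\prod_e\frac{\hat\sigma_e(\alpha_e)\,d\alpha_e}{\alpha_e^{d/2}}
\end{equation}
with $c\neq0$. Here $\Lambda_\alpha$ is the matrix of the quadratic form $\sum_{e=\{l,l'\}}(\xi_l-\xi_{l'})^2/\alpha_e$. Comparison with a spanning tree shows that $(\det\Lambda_\alpha)^{-1}$ is at most the product of the $\alpha_e$ on that tree, and that the entries of $\Lambda_\alpha^{-1}$ are bounded by $\sum\alpha_e$. The $\hat\sigma_e$ decrease rapidly, so $|\partial^\beta M|\leq C_\beta(1+|k|)^{|\beta|}$. Up to a sign, an anti-time-ordered factor gives the complex conjugate. In both cases $M$ only depends on the Gram matrix of the $k_l$.

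In general we insert $D^+_\sigma(x)=(2\pi)^{1-d}\int\theta(q^0)\sigma(q^2)e^{-iq\cdot x}dq$ for each cut edge. This is justified by a damping factor $e^{-\delta q^0}$. It replaces $D^+_\sigma$ by its Poisson integral in $x^0$, which converges boundedly as $\delta\to0$. Each connected component inside a factor contributes a function (\ref{gauss}) and a delta function for its momentum balance. In particular,

\medskip
\noindent $(**)$ {\em the momenta $q$ of the edges which cross a place between two factors add up to the sum of the $k_l$ to its right.}
\medskip

\noindent As all $q$ lie in the forward cone, $|q|\leq C|k|$. We use the delta functions to eliminate the $q$ on a tree which connects the components. The remaining integrand is smooth and has compact support. Hence
\begin{equation}\label{smooth}
|\partial^\beta M(k)|\leq C_\beta(1+|k|)^{c_\Gamma+|\beta|},
\end{equation}
with $c_\Gamma$ independent of $\beta$.

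\medskip\noindent 2) {\em A volume estimate.} We claim that for $R\geq1$
\begin{equation}\label{vol}
\int_{|\xi|\leq R}|K(\xi)|\,d\xi\leq CR^{3d}.
\end{equation}
For a smooth weight, the substitution $\beta=1/4\alpha$ writes (\ref{proper}) as the Fourier transform of a smooth function on $\R$ all of whose derivatives are integrable. So $|D^+_\sigma(x)|=|D^F_\sigma(x)|\leq C_N\langle x^2\rangle^{-N}$ for all $N$.

In a clique we measure positions from one of its vertices and denote the longest difference by $a$. For $\lambda\geq\langle a^2\rangle$ the set
\[
\{z:\ |z|\leq|a|,\ |z^2|\leq\lambda,\ |(z-a)^2|\leq\lambda\}
\]
has volume at most $C\lambda^{d/2}$. To see this, choose the axes and $z^\pm=z^0\pm z^1$ such that $a_\perp=0$ and $|a^+|\geq|a|$. Then $|a^-|\leq\lambda/|a|$ and $|z^+|\leq2|a|$. From $|z^+a^-+z^-a^+|=|2z\cdot a|\leq3\lambda$ we get $|z^-|\leq5\lambda/|a|$, and then $|z_\perp|^2\leq11\lambda$.

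A dyadic decomposition now gives
\[
\int_{|z|\leq|a|}\langle z^2\rangle^{-d}\langle(z-a)^2\rangle^{-d}dz\leq C\langle a^2\rangle^{d/2}.
\]
We apply this to each remaining vertex of the clique. The powers of $\langle a^2\rangle$ are absorbed by the edge which belongs to $a$, and the $a$-integral gives $CR^d$. For two cliques, their relative position gives another factor $CR^d$. This proves (\ref{vol}).

\medskip\noindent 3) {\em Conclusion.} Let $K=\sum_\kappa K_\kappa$ be a Littlewood-Paley decomposition into frequencies of size $\kappa=1,2,4,\ldots$. By (\ref{vol}) the $L^1$-norm of $K_\kappa$ over $|\xi|\leq\kappa^2$ is at most $C\kappa^{6d}$. By (\ref{smooth}), $|K_\kappa(\xi)|\leq C_N\kappa^{D+c_\Gamma+N}|\xi|^{-N}$ for all $N$, so the norm over $|\xi|\geq\kappa^2$ stays bounded. With $s=3d+1$ it follows that $g=(1-\Delta)^{-s}K$ has $L^1$-norm at most $C\sum_\kappa\kappa^{6d-2s}<\infty$.

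The term under consideration is therefore the limit of
\begin{equation}\label{rep}
\int g(\xi)\,(1-\Delta_\xi)^s\int\prod_{l=1}^\nu\zeta\Big(\frac{y+\xi_l}{L}\Big)u_l(y+\xi_l)\,dy\,d\xi ,
\end{equation}
where $u_l=1$ for $l>n$. Including $Q$, at most $2s+1$ derivatives fall on each $u_l$. By Sobolev's theorem these derivatives lie in $L^4\cap L^\infty\subset L^n$ for $l\leq n$. H\"older's inequality gives (\ref{vbound}), uniformly in $L\geq1$.

By dominated convergence the limit is (\ref{rep}) with $\zeta$ replaced by $1$, and it decays under translations of some of the $u_l$. It is Poincar\'e invariant, because $K$ is and the limit does not depend on $\zeta$. Finally, $\int\prod u[h_j]\,dy=\int\prod h_j\,d\Pi$ by Plancherel's theorem, applied to the products of the positive and of the negative frequency factors. This gives (\ref{onshell}), where $M_b$ is a linear combination of functions $QM$ with the auxiliary momenta set to zero. The last assertion of the lemma follows from (\ref{gauss}).

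\section{Proof of Lemma \ref{dense}}

We may assume $E\geq m$, and we only use cliques whose edges have mass $>2E$.

\medskip\noindent 1) {\em On a given set of vertices, the functions $M_+$ of such cliques span a dense subspace of $C({\cal K})$, for every compact set ${\cal K}$ of Gram matrices $G=(k_l\cdot k_{l'})_{l,l'\geq2}$.}

Let $\gamma$ be a complex measure on ${\cal K}$ which annihilates them all, and let $\hat\gamma(A)=\int e^{i\,{\rm tr}(AG)}d\gamma(G)$. We fix a smooth weight $\sigma\neq0$ of mass $>2E$ and give the edge $e$ its translate by $\mu_e\geq0$. By (\ref{gauss}), for all such $\mu_e$,
\[
\int e^{-i\sum\alpha_e\mu_e}\,(\det\Lambda_\alpha)^{-d/2}\,\hat\gamma(\Lambda_\alpha^{-1})\prod_e\frac{\hat\sigma(\alpha_e)\,d\alpha_e}{\alpha_e^{d/2}}=0 .
\]
The left hand side is holomorphic for ${\rm Im}\,\mu_e<0$ and continuous up to the boundary. It therefore vanishes for all real $\mu_e$, and so the integrand vanishes. As $\hat\sigma$ is entire, $\hat\gamma(\Lambda_\alpha^{-1})=0$ for all $\alpha$.

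For a complete graph, $(1/\alpha_e)\mapsto\Lambda_\alpha$ is the restriction of a linear isomorphism onto the symmetric matrices. The entire function $\hat\gamma$ thus vanishes on an open set of real symmetric matrices. Hence $\gamma=0$, and the claim follows from the Hahn-Banach theorem.

\medskip\noindent 2) {\em The functions $M_b$ on $\Pi(E)$.} We work in the center of mass frame. By $(**)$ the energy through any place is at most $E$, so no edge of a clique is cut. For the same reason, $\U^{-1}\U=1$ implies $M_-=-M_+$ for a single clique, as long as the positive energies among its momenta add up to at most $2E$. For constant $b$ we have $M_b=M_+$ or $M_-$, according as $b$ is even or odd.

For type (A) we thus have $M_-=-M_+$, and $M_b=0$ for all non-constant $b$.

For type (B$_I$) let $M'$ and $M''$ be the functions $M_+$ of the two cliques, and let
\begin{equation}\label{abs}
a(k)=c\int M'(k_I,q)\,M''(k_{I^c},-q)\,\delta\Big(\sum_{j\in I}k_j+\sum_lq_l\Big)\prod_{l=1}^d\theta(q_l^0)\sigma_*(q_l^2)\,dq_l ,
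\end{equation}
where $c$ is a power of $2\pi$. Suppose that $b$ takes one value $b_1$ on $I$ and another value $b_2$ on $I^c$. Then $M_b(k)=(-1)^{b_1+b_2}a(\pm k)$, with the upper sign if $b_1<b_2$. All other non-constant $b$ give zero, and $\U^{-1}\U=1$ yields
\begin{equation}\label{optical}
M_+(k)+M_-(k)=a(k)+a(-k).
\end{equation}

\medskip\noindent 3) {\em Let $g$ be a polynomial in the $k_i\cdot k_j$. On $\Pi(E)$, the function which equals $g$ on $\Pi_I$ and vanishes elsewhere is a uniform limit of linear combinations of functions (\ref{abs}).}

Let $G_q$ be the Gram matrix of $q_1,\ldots,q_d$. Since
\[
\det G_q\ k_i\cdot k_j=\sum_{l,l'}(k_i\cdot q_l)({\rm adj}\,G_q)_{ll'}(q_{l'}\cdot k_j),
\]
for large $N$ we can write $(\det G_q)^{2N}g=\sum_\beta g'_\beta(k_I,q)\,g''_\beta(k_{I^c},q)$. This is a finite sum of products of polynomials in the respective Gram matrices. We put
\[
Z(P^2)=c\int(\det G_q)^{2N}\,\delta\Big(P-\sum_l q_l\Big)\prod_l\theta(q^0_l)\sigma_*(q_l^2)^2\,dq_l .
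\]
This function is continuous, and it is positive for $P^2\geq4m^2$. Indeed, the masses of the $q_l$ add up to less than $2m$. In the rest frame of $P$ we may therefore take for the $\vec q_l$ the vertices of a regular simplex of suitable size, and then $\det G_q\neq0$.

The Gram matrices which occur in (\ref{abs}) for $k\in\Pi(E)$ form compact sets, and the total variation of the measure there is bounded. Let $\chi'$ be the indicator function of ``$k_j\cdot q_1<0$ for all $j\in I$'', and $\chi''$ that of ``$k_j\cdot q_1>0$ for all $j\in I^c$''. Both are continuous on these sets, because $|k_j\cdot q_1|\geq m^2/d$. Where $\chi'=1$, we have $(\sum q_l)^2\geq4m^2$. By 1) we can approximate
\[
\chi'\,g'_\beta\,\frac{\prod_l\sigma_*(q_l^2)}{Z((\sum_l q_l)^2)}\qquad\mbox{and}\qquad\chi''g''_\beta
\]
uniformly by linear combinations of functions $M'$ and $M''$, respectively. We insert these into (\ref{abs}) and sum over $\beta$. As $\chi'\chi''$ is the indicator function of $\Pi_I$, this gives the claim.

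\medskip\noindent 4) {\em Conclusion.} The sums $\sum Qg$ form a unital $*$-algebra, as the product of two determinants is a polynomial in the Gram matrix. The momenta of a point of $\Pi$ span a non-degenerate subspace, so by Witt's theorem this algebra separates the $SO(1,d-1)$-orbits. The orbit space of $\Pi(E)$ is compact. By the Stone-Weierstrass theorem, the sums $\sum Qg$ are dense in the continuous invariant functions on $\Pi(E)$.

We approximate $\tau_++\tau_-$ by such a sum and apply 3) to each $g$, for one set $I$ from each pair $\{I,I^c\}$. Note that $a(-k)$ then approximates $g$ on $\Pi_{I^c}$ and zero elsewhere. The result is an interaction made of graphs of type (B). Up to an arbitrarily small error, it has the following properties on $\Pi_J\cap\Pi(E)$. By (\ref{optical}), $M_++M_-=\tau_++\tau_-$. If $b$ takes a value $b_1$ on $J$ and a value $b_2>b_1$ on $J^c$, then $M_b=(-1)^{b_1+b_2}(\tau_++\tau_-)$. For all other non-constant $b$, $M_b=0$.

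The difference $\tau_+-M_+$ is continuous and invariant. By 1) and the density of the sums $\sum Qg$, we can approximate it by the function $M_+$ of an interaction made of graphs of type (A). By 2), adding this interaction changes neither $M_++M_-$ nor any $M_b$ with non-constant $b$. Thereafter $M_+$ is close to $\tau_+$, and hence $M_-$ is close to $\tau_-$. This proves Lemma \ref{dense}.

\end{document}
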